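\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ehr}{\operatorname{ehr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A Short Proof of the Inequalities for $f^*$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beck, Deligeorgaki, Hlavacek and Valencia-Porras showed that the $f^*$-vector of a lattice polytope rises along its first half, falls along its last quarter, and satisfies $f^*_k\le f^*_{d-1-k}$ in the first half. We derive all three statements from one identity. Apart from the nonnegativity of the $h^*$-vector, the proof uses only that a polytope has positive surface area. The same argument gives their refinements for Gorenstein polytopes and for polytopes of bounded degree. It also leads to a uniform proof of unimodality up to dimension $13$, and we show that unimodality fails in dimension $14$.
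\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\R^d$ be a $d$-dimensional polytope with vertices in $\Z^d$. By a theorem of Ehrhart~\cite{ehrhart}, the function $\ehr_P(n):=|nP\cap\Z^d|$ on the positive integers is a polynomial of degree $d$. The \emph{$h^*$-vector} and the \emph{$f^*$-vector} of $P$, the latter due to Breuer~\cite{breuer}, are defined by the expansions
\begin{equation}\label{eq:def}
  \ehr_P(n) \ = \ \sum_{j=0}^d h^*_j\binom{n+d-j}{d} \ = \ \sum_{k=0}^d f^*_k\binom{n-1}{k}\,.
\end{equation}
Vandermonde's identity $\binom{n+d-j}{d}=\sum_k\binom{d+1-j}{d-k}\binom{n-1}{k}$ converts one into the other:
\begin{equation}\label{eq:fh}
  f^*_k \ = \ \sum_{j=0}^d\binom{d+1-j}{d-k}\,h^*_j\,.
\end{equation}

We need two classical facts. The first is that $h^*_0=1$ and, by Stanley's theorem~\cite{stanley}, $h^*_j\ge0$ for all $j$. The second is that the coefficient of $n^{d-1}$ in $\ehr_P(n)$ equals $\frac12\sum_F\vol F$, where $F$ runs over the facets of $P$ and each volume is taken relative to the lattice in the affine hull of $F$ \cite[Theorem~5.6]{beckrobins}. The coefficient of $n^{d-1}$ in $\binom{n+d-j}{d}$ is $(\frac{d+1}{2}-j)/(d-1)!$, so this says that
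\begin{equation}\label{eq:surface}
  \sum_{j=0}^d\Big(\frac{d+1}{2}-j\Big)h^*_j \ = \ \frac{(d-1)!}{2}\sum_F\vol F \ > \ 0\,.
\end{equation}

\begin{example}
The triangle $\conv\{(0,0),(3,0),(0,3)\}$ has $h^*$-vector $(1,7,1)$ and $f^*$-vector $(10,18,9)$. The sum on the left of \eqref{eq:surface} is $\frac32+\frac72-\frac12=\frac92$, which is half of the lattice perimeter.
\end{example}

The purpose of this note is to give a short proof of the main theorem of Beck, Deligeorgaki, Hlavacek and Valencia-Porras.

\begin{theorem}[{\cite[Theorem~3]{bdhv}}]\label{thm:main}
The $f^*$-vector of every lattice polytope of dimension $d\ge2$ satisfies
\begin{enumerate}[{\rm (a)}]
\item $f^*_0<f^*_1<\cdots<f^*_{\lfloor d/2\rfloor-1}\le f^*_{\lfloor d/2\rfloor}$;
\vspace{3pt}
\item $f^*_{\lfloor 3d/4\rfloor}>f^*_{\lfloor 3d/4\rfloor+1}>\cdots>f^*_d$;
\vspace{3pt}
\item $f^*_k\le f^*_{d-1-k}$ for $0\le k\le\frac{d-3}{2}$.
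\end{enumerate}
\end{theorem}

The difficulty lies in (b). The proof in \cite{bdhv} splits $f^*_{k-1}-f^*_k$ into a positive and a negative part, estimates them by a telescoping sum and a lemma on differences of binomial coefficients, and compares the results using Hibi's inequalities~\cite{hibi} between partial sums of the $h^*$-vector. Here all of these steps, including Hibi's theorem, are replaced by the single line~\eqref{eq:key} below.

Theorem~\ref{thm:main} is modelled on Bj\"orner's inequalities for $f$-vectors of simplicial polytopes~\cite{bjorner}. Bj\"orner and Farley \cite[Proposition~3]{bjornerfarley} proved the analogue of (b) for $d$-dimensional complexes with $h_j\ge h_{d+1-j}\ge0$ for $j\le\frac{d+1}{2}$, by locating the peaks of sums of two rows of Pascal's triangle. The closest precedent for our method is the work of Beck, De~Loera, Develin, Pfeifle and Stanley~\cite{bddps}. They bound the real roots of Ehrhart polynomials by comparing linear forms in the $h^*_j$, term by term, with multiples of~\eqref{eq:surface}. Our contribution is to observe that for $f^*_{k-1}-f^*_k$ such a comparison is immediate, because the coefficients factor as a linear function times a monotone one. The comparison itself is the usual trick behind Chebyshev's sum inequality. Our argument for (a) is essentially that of \cite{bdhv}, and the monotonicity we use for (c) is the counterpart of \cite[Theorem~1.1]{bddps} for the basis $\binom{n-1}{k}$.

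The proof of (b) gives more if one keeps track of the mean $\mu:=\sum_j j\,h^*_j\big/\sum_j h^*_j$, which by \eqref{eq:surface} is always less than $\frac{d+1}{2}$.

\begin{theorem}\label{thm:mean}
For every $d$-dimensional lattice polytope, $f^*_{k-1}>f^*_k$ whenever $\frac{d+\mu}{2}<k\le d$.
\end{theorem}

This contains two further results of \cite{bdhv}. If $P$ is Gorenstein of degree $s$, i.e., $h^*_j=h^*_{s-j}$ for $j\le s$ and $h^*_j=0$ for $j>s$, then $\mu=\frac s2$. The decrease therefore holds for $2k\ge d+1+\lfloor\frac s2\rfloor$, which is \cite[Theorem~6]{bdhv}. If $s\ge1$ and $h^*_j=0$ for $j>s$, then $\mu<s$ because $h^*_0=1$. The decrease then holds for $2k\ge d+s$, which is \cite[Theorem~7]{bdhv}.

Finally, \cite[Theorem~5]{bdhv} states that $f^*$-vectors are unimodal for $d\le13$ but not always for $d=15$; the case $d=14$ is left open there. We follow the same strategy of comparing consecutive differences. However, one formula replaces the separate inequalities found in \cite{bdhv} for each dimension, and \eqref{eq:surface} replaces the theorems of Hibi and Stapledon~\cite{stapledon}. The formula also points to a counterexample in dimension $14$.

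\begin{theorem}\label{thm:low}
Lattice polytopes of dimension at most $13$ have unimodal $f^*$-vectors. In dimension $14$ there is a lattice simplex whose $f^*$-vector is not unimodal.
\end{theorem}

\section{Proofs}

Fix $k$ with $1\le k\le d$, and put
\[
  t:=2k-d \qquad\text{and}\qquad w_j:=\binom{d+1-j}{d-k}\,.
\]
The weights $w_j$ are nonnegative and weakly decreasing in $j$, and $f^*_k=\sum_j w_jh^*_j$ by \eqref{eq:fh}. Since $(d+1-k)\binom{d+1-j}{d+1-k}=(k+1-j)\,w_j$, the same formula for $f^*_{k-1}$ reads
\begin{equation}\label{eq:ratio}
  (d+1-k)\,f^*_{k-1} \ = \ \sum_{j=0}^d(k+1-j)\,w_j\,h^*_j\,.
\end{equation}
Subtracting $(d+1-k)f^*_k$ gives
\begin{equation}\label{eq:diff}
  (d+1-k)\,(f^*_{k-1}-f^*_k) \ = \ \sum_{j=0}^d(t-j)\,w_j\,h^*_j\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) If $k\le\frac d2$, then $t\le0$ and no term of the sum in \eqref{eq:diff} is positive. If $k<\frac d2$, the term $j=0$ is negative.

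(b) If $k>\frac{3d}{4}$, then $4k\ge3d+1$, so $\frac{d+1}{2}\le t\le d$. As the weights decrease, we have $(t-j)\,w_j\ge(t-j)\,w_t$ for every $j$, and $w_t=\binom{2(d-k)+1}{d-k}$ is positive. Hence
\begin{equation}\label{eq:key}
  \sum_{j=0}^d(t-j)\,w_j\,h^*_j \ \ge \ w_t\sum_{j=0}^d(t-j)\,h^*_j \ > \ 0
\end{equation}
by \eqref{eq:surface}, and \eqref{eq:diff} gives $f^*_{k-1}>f^*_k$.

(c) By \eqref{eq:ratio}, $(d+1-k)f^*_{k-1}\le(k+1)f^*_k$ for $1\le k\le d$. In other words, $f^*_k\big/\binom{d+1}{k+1}$ is weakly increasing in $k$. The denominators at $k$ and at $d-1-k$ are equal, so $f^*_k\le f^*_{d-1-k}$ whenever $0\le k\le d-1-k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
The hypothesis says that $\mu<t\le d$. Thus $\sum_j(t-j)h^*_j>0$, and \eqref{eq:key} holds as before.
\end{proof}

The last theorem uses slightly more of \eqref{eq:surface}. The polytope has at least $d+1$ facets, each of relative volume at least $1/(d-1)!$. So the sum in \eqref{eq:surface} is at least $\frac{d+1}{2}$, which is its term $j=0$, and therefore
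\begin{equation}\label{eq:surface2}
  \sum_{j=1}^d\Big(\frac{d+1}{2}-j\Big)h^*_j \ \ge \ 0\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Let $d\le13$. It suffices to show, for $2\le k\le d$, that $f^*_{k-1}\le f^*_k$ implies $f^*_{k-2}\le f^*_{k-1}$. If $t\le2$, the conclusion holds by Theorem~\ref{thm:main}(a), and if $t>\frac d2$, the hypothesis fails by Theorem~\ref{thm:main}(b). So assume $3\le t\le\frac d2$. By \eqref{eq:diff}, applied to $k$ and to $k-1$, the sums
\[
  A:=\sum_{j=0}^d(t-j)\,w_jh^*_j \qquad\text{and}\qquad B:=\sum_{j=0}^d(t-2-j)(k+1-j)\,w_jh^*_j
\]
are positive multiples of $f^*_{k-1}-f^*_k$ and $f^*_{k-2}-f^*_{k-1}$, respectively. The choice $\lambda:=(k+1)(t-2)/t>0$ eliminates $h^*_0$ from $\lambda A-B$:
\[
  \lambda A-B \ = \ \sum_{j=1}^d(\rho-j)\,u_j\,h^*_j\,,\qquad\text{where}\quad u_j:=j\,w_j\,,\quad \rho:=t-1+\frac{d+2}{t}\,.
\]
The sequence $u_1,\dots,u_d$ is unimodal, since $u_{j+1}/u_j=\frac{j+1}{j}\cdot\frac{k+1-j}{d+1-j}$ decreases until it vanishes. Put $p:=\lceil\rho\rceil$. As $t\equiv d\pmod 2$, there are ten pairs $(d,t)$ to consider:
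\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccccccc}
d    & 7  & 8    & 9    & 10  & 11   & 11   & 12   & 12   & 13   & 13\\
t    & 3  & 4    & 3    & 4   & 3    & 5    & 4    & 6    & 3    & 5\\ \hline
\rho & 5  & 11/2 & 17/3 & 6   & 19/3 & 33/5 & 13/2 & 22/3 & 7    & 7\\
u_1  & 21 & 28   & 84   & 120 & 330  & 165  & 495  & 220  & 1287 & 715\\
u_p  & 15 & 18   & 24   & 60  & 35   & 70   & 105  & 80   & 147  & 245
\end{array}
\]
In every column $\rho\ge\frac{d+1}{2}$ and $u_1>u_p$. By unimodality, $u_j\ge u_p$ for $1\le j\le p$ and $u_j\le u_p$ for $j\ge p$. So, as in \eqref{eq:key},
\[
  \lambda A-B \ \ge \ u_p\sum_{j=1}^d(\rho-j)\,h^*_j \ \ge \ 0
\]
by \eqref{eq:surface2}. Thus $A\le0$ implies $B\le0$, as required.

For $(d,t)=(14,4)$ we have $\rho=7<\frac{15}{2}$, which suggests concentrating the $h^*$-vector at $j=7$ and $j=8$. We use a variant of Higashitani's simplices~\cite{higashitani}, which gave the $15$-dimensional example in \cite{bdhv}. Let
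\[
  \Delta:=\conv\{0,e_1,\dots,e_{13},v\}\subset\R^{14},\qquad
  v:=(\underbrace{1,\dots,1}_{6},\underbrace{-1,\dots,-1}_{7},101)\,.
\]
By the standard description of the $h^*$-vector of a simplex \cite[Corollary~3.11]{beckrobins}, $h^*_j$ counts the tuples $(\alpha_0,\dots,\alpha_{14})\in[0,1)^{15}$ with sum $j$ for which $\alpha_1e_1+\dots+\alpha_{13}e_{13}+\alpha_{14}v\in\Z^{14}$. Necessarily $\alpha_{14}=\frac{a}{101}$ for an integer $0\le a\le100$, and $a=0$ gives only the zero tuple. For $a\ge1$ we get $\alpha_1=\dots=\alpha_6=1-\frac a{101}$ and $\alpha_7=\dots=\alpha_{14}=\frac a{101}$, and $\alpha_0$ rounds the sum up to $j=\lceil6+\frac{2a}{101}\rceil$. Hence $h^*_0=1$, $h^*_7=h^*_8=50$, and all other entries vanish. Now \eqref{eq:fh} gives
\[
  f^*_k=\binom{15}{14-k}+50\binom{8}{14-k}+50\binom{7}{14-k}\,,
\]
so that $(f^*_7,f^*_8,f^*_9)=(6885,\,6755,\,6853)$.
\end{proof}

\section{Concluding Remarks}

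Hibi's inequalities can be written as $\sum_{j\le i}h^*_j\ge\sum_{j>d-i}h^*_j$ for $0\le i\le d$. Adding all of them gives $\sum_j(d+1-2j)h^*_j\ge0$. Up to strictness, then, the proof of Theorem~\ref{thm:main} needs only their sum, and this sum is the elementary quantity in~\eqref{eq:surface}.

The argument for (b) also applies to face numbers. Consider a simplicial complex of dimension $d\ge2$ with nonnegative $h$-vector $(h_0,\dots,h_{d+1})$, in which every $(d-1)$-face lies in at most two $d$-faces. Then \eqref{eq:diff} holds without stars, with $j$ running up to $d+1$, and double counting gives
\[
  \sum_{j=0}^{d+1}\Big(\frac{d+1}{2}-j\Big)h_j \ = \ f_{d-1}-\frac{d+1}{2}\,f_d \ \ge \ 0\,.
\]
So for $k>\frac{3d}{4}$ both inequalities in \eqref{eq:key} hold weakly. The first is strict if $k<d$, because $w_0>w_t$ and $h_0=1$. The second is strict if $k=d$, because then $t=d>\frac{d+1}{2}$. This proves $f_{\lfloor3d/4\rfloor}>\dots>f_d$, in particular for all simplicial spheres and balls, without the comparison of $h_j$ with $h_{d+1-j}$ used in~\cite{bjornerfarley}.

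\end{document}
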